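\documentclass[pre,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ah}{\hat\alpha}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Self-consistent measurement of preferential attachment in networks with internal edges: a sharp threshold and asymptotically exact errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent of an attachment rule $k^\alpha$ can be extracted from a growth history by the self-consistent method of Massen and Doye.
Existing statistical guarantees for nonlinear rules concern trees that grow sublinearly.
We prove guarantees for the networks that the method was designed for, in which edges also appear between existing nodes, and multiple edges and self-connections are forbidden.
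If such internal edges are more than twice as frequent as new isolated edges, a likelihood version of the method recovers every real $\alpha$, with an error of at most $n^{-1/4+o(1)}$ after $n$ steps.
If they are less than twice as frequent, no method is consistent on the range $\alpha>2$.
For accelerating networks with $N$ nodes and $n\propto N^\gamma$ edges, where $1<\gamma<2$ and $0<\alpha<1$, the estimate is asymptotically Gaussian and efficient, with a variance that we find in closed form.
Ignoring the ban on multiple edges lowers it in proportion to the edge density, and this bias dominates the statistical error exactly when $\gamma>4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Broad degree distributions are often attributed to preferential attachment \cite{BA}, in which a node of degree $k$ attracts new edges with a weight $k^\alpha$.
The outcome is sensitive to the exponent.
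A growing tree has a stretched-exponential degree distribution for $0<\alpha<1$ and a dominant hub for $\alpha>1$, while for $\alpha>2$ the hub takes all but finitely many edges \cite{KRL,OS}.
It is therefore important to know when $\alpha$ can be measured, and how accurately.

Early measurements approximated the normalisation of the attachment probability \cite{Newman,Jeong}.
Massen and Doye \cite{MD} instead computed it from a trial exponent, refitted the exponent, and iterated.
Their application was the inherent structure (IS) network of an energy landscape, which has three awkward features.
Most of its edges are internal, i.e.\ they join existing nodes.
It has no multiple edges or self-connections (ME/SCs).
It also accelerates, meaning that its average degree grows.
They tested the method numerically for $0.5\le\alpha\le1.5$, and saw that neglecting the absence of ME/SCs lowered the measured exponent.

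The problem has since been recast as one of maximum likelihood.
Pham, Sheridan and Shimodaira \cite{PAFit} gave a convergent iteration for the whole attachment function, and Overgoor, Benson and Ugander \cite{OBU} identified the likelihood as that of a conditional logit model.
Convergence of an algorithm, however, does not imply that its limit approaches the true exponent as the network grows.

That stronger property has been proved for affine rules \cite{GV17}, including a directed model with internal edges in which ME/SCs are allowed \cite{Wan}.
For nonlinear rules, the strongest results known to us are the consistent nonparametric estimator of Gao \emph{et al.}\ \cite{Gao17} and the theorem of Gao and van der Vaart \cite{GV21} that maximum likelihood is consistent and asymptotically normal.
Both concern trees with sublinear or affine rules, and both rest on a branching process with independent nodes.
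Internal edges and the exclusion of ME/SCs destroy that independence.
Models with these ingredients have been studied for their structure \cite{DM,ARS,JW}, but we know of no estimation theory for a nonlinear rule in their presence.

Here we supply one.
In Section~\ref{sec:method} we modify the fitting step of Ref.~\cite{MD}, and use standard tools to bound the error by the information in the observed history.
The new results concern how much information a network generates.
In Section~\ref{sec:model} we find the frequency of internal edges above which every real exponent can be measured in the model networks of Ref.~\cite{MD}.
Finally, in Section~\ref{sec:acc}, we obtain the limiting error for accelerating networks, together with the bias caused by ignoring the absence of ME/SCs.

\section{Method}
\label{sec:method}

The network starts from one edge, and each step is of one of three types \cite{MD}.
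An \emph{external} step joins a new node to an old node $v$, chosen with probability proportional to $w_v=k_v^\alpha$.
An \emph{internal} step joins two distinct non-adjacent nodes $h,v$, chosen with probability proportional to $w_hw_v$; it does nothing if the network is complete.
A \emph{pair} step adds two new nodes joined to each other.
In this section the types may follow any rule that does not involve $\alpha$.

An index $t$ refers to the network just before step $t$.
It has $N_t\le2t$ nodes, total degree at most $2t$, and total weight $S_t=\sum_vw_v$.
Let $n_k(t)$ be the number of candidates at step $t$ whose degree, or product of degrees, is $k$.
A step involving no choice counts as having one candidate, with $k=1$.
Let $X_t$ be the value of $\log k$ for the chosen candidate.
The log-likelihood of an exponent $\beta$ is
\begin{equation}
\ell_n(\beta)=\sum_{t\le n}[\beta X_t-\log c_t(\beta)],
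\end{equation}
where $c_t(\beta)=\sum_kn_k(t)k^\beta$.
We write $\ah_n$ for its maximiser and $c_t$ for $c_t(\alpha)$.
Given the past and the type of step $t$, let $\mu_t$ and $V_t$ be the mean and variance of $X_t$.
The information is
\begin{equation}
I_n=\sum_{t\le n}V_t=-\ell_n''(\alpha).
\end{equation}
The function $\ell_n$ is concave.
Since $0\le X_t\le2\log n$, the third central moment of $X_t$ under any exponent is at most $2\log n$ times its variance in absolute value.
Hence, as for logistic regression \cite{Bach},
\begin{equation}
n^{-2|\beta-\alpha|}I_n\le-\ell_n''(\beta)\le n^{2|\beta-\alpha|}I_n .
\label{eq:curv}
\end{equation}

Given a trial exponent $\beta$, put $E_k=\sum_tn_k(t)/c_t(\beta)$, and let $\Delta_k$ be the number of choices with value $k$.
Ref.~\cite{MD} fits a straight line to binned values of $\Delta_k/E_k$ on logarithmic axes.
We instead define the next exponent $\beta'$ by
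\begin{equation}
\frac{\sum_kE_kk^{\beta'}\log k}{\sum_kE_kk^{\beta'}}=\frac1n\sum_k\Delta_k\log k .
\label{eq:iter}
\end{equation}
No bins are needed.
This is a minorisation--maximisation step, of the kind used in Ref.~\cite{PAFit}.

\begin{theorem}
\label{th:iter}
Suppose that some step passed over a candidate with larger $k$, and some step passed over one with smaller $k$.
Then the iteration (\ref{eq:iter}) converges to $\ah_n$ from any starting value.
\end{theorem}

\pf
The hypothesis makes $\ell_n$ strictly concave, with limit $-\infty$ in both directions.
By Jensen's inequality, $\ell_n(\beta')-\ell_n(\beta)$ is at least
\[
(\beta'-\beta)\sum_tX_t-n\log\Big[\frac1n\sum_t\frac{c_t(\beta')}{c_t(\beta)}\Big].
\]
This bound is strictly concave in $\beta'$, and its maximiser is the solution of Eq.~(\ref{eq:iter}), which is continuous in $\beta$.
At $\beta'=\beta$ the bound vanishes and has slope $\ell_n'(\beta)$.
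So each iteration strictly raises $\ell_n$ unless $\beta=\ah_n$.
The iterates are therefore bounded.
By continuity an iteration cannot raise $\ell_n$ at any of their limit points, so the only limit point is $\ah_n$.
\eop

For error bars we combine likelihood ratios on a geometric grid, as is usual for confidence sequences \cite{Howard}.
Fix $\delta\in(0,1)$, and for $j\ge0$ let $\lambda_j=2^{-j}$ and $u_j=\log[2(j+1)(j+2)/\delta]$.
Let $\mathcal C_n$ be the set of $\beta$ for which
\begin{equation}
\ell_n(\beta\pm\lambda_j)-\ell_n(\beta)<u_j
\label{eq:ci}
\end{equation}
for both signs and all $j$.

\begin{theorem}
\label{th:err}
(i) $\mathcal C_n$ is an interval, and with probability at least $1-\delta$ it contains $\alpha$ for all $n$.

(ii) Almost surely, if $I_n/\log^3n\to\infty$ then
\[
\ah_n-\alpha=O\big(\sqrt{(\log\log I_n)/I_n}\big).
\]
If almost surely $I_n\ge cn$ for large $n$, with $c>0$ a constant, then $\ah_n-\alpha=O_P(n^{-1/2})$.

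(iii) If any estimator is consistent on an open interval of exponents, then $\ah_n\to\alpha$ almost surely for every $\alpha$ in that interval.
\end{theorem}

\pf
By concavity each condition in Eq.~(\ref{eq:ci}) defines a half-line or the whole line.
The ratio $\exp[\ell_n(\alpha\pm\lambda)-\ell_n(\alpha)]$ is a positive martingale of mean one, so it ever reaches $e^u$ with probability at most $e^{-u}$.
Summing over $j$ and the signs gives (i).

Next suppose that $\ell_n(\alpha\pm\lambda)-\ell_n(\alpha)<u$ and $\lambda^2n^{-4\lambda}I_n\ge2u>0$.
Applying Eq.~(\ref{eq:curv}) to second differences gives
\[
\ell_n(\alpha\pm\lambda)-\ell_n(\alpha\pm2\lambda)>-u+2u=u .
\]
By concavity $\ah_n$ lies within $2\lambda$ of $\alpha$, and so does $\mathcal C_n$ if $(\lambda,u)=(\lambda_j,u_j)$.
For the first claim in (ii), take $\lambda_j$ to be a large multiple of $\sqrt{(\log\log I_n)/I_n}$ and let $\delta\to0$.
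For the second, take $u=\log(2/\delta)$ and a single $\lambda$ that is a large multiple of $n^{-1/2}$.

Finally, an estimator that is consistent at two exponents converges almost surely along a subsequence under both.
The two laws of the infinite history are then mutually singular, so their likelihood ratio tends to zero.
In (iii) this gives $\ell_n(\alpha\pm\lambda)<\ell_n(\alpha)$ eventually, for each small $\lambda$, and hence $|\ah_n-\alpha|<\lambda$.
\eop

Two elementary facts will be used repeatedly.
First, if a random variable is at most $x$ with probability $P_1$ and at least $x+g$ with probability $P_2$, then
\begin{equation}
\text{variance}\ge\tfrac14g^2\min(P_1,P_2),
\label{eq:sep}
\end{equation}
because one of the two ranges is at least $g/2$ from the mean.
Second, let $\xi_t\in[0,1]$ be determined by step $t$, and let $\pi_t$ be its mean given the past and the type.
For $0<\epsilon\le1$, the processes $\exp[\pm\epsilon\sum(\xi_t-\pi_t)-\epsilon^2\sum\pi_t]$ are supermartingales.
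By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}
\Big|\sum_{t\le n}(\xi_t-\pi_t)\Big|\le\epsilon\sum_{t\le n}\pi_t+\frac{O(\log n)}{\epsilon},
\label{eq:conc}
\end{equation}
simultaneously for polynomially many such sums for each $n$.
Unless stated otherwise, asymptotic claims below hold almost surely, and $c$ and $C$ are positive constants that can change from line to line.

\section{Model Networks}
\label{sec:model}

We now let the types be independent, with probabilities $p$ (external), $q$ (internal) and $s$ (pair), all positive.

\begin{theorem}
\label{th:main}
(a) If $\alpha<2$, then $I_n\ge c\,n^{\min(1,2-\alpha)}$ for all large $n$.

(b) If $q>2s$, then $I_n\ge n^{1/2-o(1)}$ for every real $\alpha$.
Hence $|\ah_n-\alpha|\le n^{-1/4+o(1)}$.

(c) If $q<2s$, then no estimator is consistent at two distinct exponents that both exceed $2$.
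\end{theorem}

Thus $q=2s$ is the threshold for measuring all exponents.
The test networks of Ref.~\cite{MD} have 19205 internal and 1455 external edges out of 20687.
This leaves 27 pair steps, so they lie far above the threshold.

Part (b) is the difficult one, because we do not know what a superlinear network looks like.
Its internal edges might collect on a few hubs, or in a dense core.
We shall show that each possibility yields information.

Let $\nu=p+2s$ and $K=\lceil8/\nu\rceil$.
There is an almost surely finite time $t_0$ after which $N_t\ge\nu t/2$ and the network is never complete.
After $t_0$, at least half of the nodes have degree at most $K$.

\subsection{Counting informative edges}

Call an old node $v$ that receives an edge an \emph{end} of that edge, and assign to it the degree that it had just beforehand.
Its \emph{menu} is the set of nodes that could have taken its place.
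This is all nodes for an external edge.
For an internal edge $\{h,v\}$ it is all nodes except $h$ and the neighbours of $h$.

An end at step $t$ is \emph{$\theta$-open} if its menu omits at most $\theta N_t$ nodes.
It is \emph{$(L,\theta)$-contested} if $k_v\le L$ and its menu contains at least $\theta N_t$ nodes whose degrees are at most $L$ and differ from $k_v$.
The integer $L\ge2$ may depend on $n$, and $0<\theta\le1$.

\begin{lemma}
\label{le:cont}
The first $n$ steps produce at most $32L^{2+|\alpha|}I_n/\theta+O(\log n)$ ends that are $(L,\theta)$-contested.
\end{lemma}

\pf
Order an internal edge as $(h,v)$ by a fair coin.
Given $h$, the node $v$ is drawn from its menu with weights $w_v$, just as in an external step.
Let $V$ be the variance of $\log k_v$ in this draw.
By the law of total variance, the average of $V$ over $h$ is at most $V_t$.

Let $d\le L$ be the degree whose logarithm is closest to the mean of $\log k_v$.
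Every other degree up to $L$ has its logarithm at least $1/(2L)$ from that mean.
So $P=\Pr(k_v\le L,\,k_v\ne d)\le4L^2V$.
If an end of degree $d$ would be contested, then comparing weights gives $\Pr(k_v=d)\le L^{|\alpha|}P/\theta$.
Thus $v$ is contested with probability at most $8L^{2+|\alpha|}V/\theta$.
An edge has at most two ends, and Eq.~(\ref{eq:conc}) with $\epsilon=1$ completes the proof.
\eop

\begin{lemma}
\label{le:open}
Let $\theta\le1/(4K)$ and $L\ge4/(\nu\theta)$.
The number of $\theta$-open ends of degree at most $L$ in the first $n$ steps is at most
\[
32L^{2+|\alpha|}I_n/\theta+6K\theta n+O(\log n).
\]
\end{lemma}

\pf
By Lemma~\ref{le:cont} we need only count the uncontested ones after $t_0$.
At each such time some degree $d_t\le K$ is shared by at least $N_t/(2K)\ge2\theta N_t$ nodes.
An open menu contains at least $\theta N_t$ of them, so the ends to be counted have degree $d_t$.

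Fix $d\le K$, and let step $t$ produce the last of these ends that has degree $d$.
Those from earlier steps are distinct nodes, and all now have degree above $d$.
But few nodes can have a degree other than $d$.
At most $2t/L\le\theta N_t$ have degree above $L$, and at most $\theta N_t$ are outside the menu.
Fewer than $\theta N_t$ others exist, because the end is uncontested.
So each $d$ contributes at most $3\theta N_t+2\le6\theta n+2$ ends.
\eop

\subsection{Exponents below two}

There are at least $pn/3$ external steps in $(n/2,n]$.
Let $P_t$ be the probability that such a step picks a degree at most $K$.

If $P_t\ge1/2$ for half of these steps, Eq.~(\ref{eq:conc}) gives at least $pn/25$ ends of degree at most $K$, and external ends are always open.
Lemma~\ref{le:open}, with $6K\theta\le p/50$ and $L$ constant, then gives $I_n\ge cn$.

Otherwise $P_t<1/2$ for at least $pn/6$ steps.
For these, Eq.~(\ref{eq:sep}) gives $V_t\ge cP_t\ge c'N_t/S_t$.
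Since $S_t\le(2t)^{\max(1,\alpha)}$, their sum is at least $cn^{2-\max(1,\alpha)}$.
This proves (a).
It also proves (b) for $\alpha\le1$, so from now on we take $\alpha>1$.

\subsection{Two hubs}

\begin{lemma}
\label{le:two}
For each $\varepsilon>0$ there is a $c>0$ such that, for all large $n$, if two nodes have degree at least $\varepsilon n$ at time $n$, then $I_{2n}\ge cn$.
\end{lemma}

\pf
Call the two nodes hubs, and consider the steps in $[n,2n)$.
During these $S_t\le(4n)^\alpha$, and the degree products of all pairs of nodes sum to at most $8n^2$.

We first bound the normalisation.
Put $A=640/q$.
At time $2n$ at most $8n/A$ pairs have a degree product above $An$.
Degrees never fall and \emph{no pair can be joined twice}, so at most $8n/A$ steps choose a pair whose current product exceeds $An$.
All other pairs have total weight at most $8A^{\alpha-1}n^{\alpha+1}$.
Call an internal step \emph{ordinary} if
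\begin{equation}
c_t\le16A^{\alpha-1}n^{\alpha+1}.
\label{eq:ord}
\end{equation}
Any other internal step chooses a product above $An$ with probability at least $1/2$.
By Eq.~(\ref{eq:conc}) there are at most $32n/A+O(\log n)$ such steps.
Each quarter of $[n,2n)$ therefore contains at least $qn/6$ ordinary steps.

Next we use as probes the \emph{twins} created by pair steps in $[n,2n)$.
A pair of twins is \emph{fresh}, \emph{split} or \emph{spent} according to whether its members have together received zero, one or more further edges.
Let $Y_t$ be the number of split pairs.
Such a pair has degrees $1$ and $2$ and only one outside neighbour, so some hub is adjacent to neither member.
One of the hubs therefore has at least $Y_t/2$ non-neighbours of each of these degrees.
Conditioning on this hub being the first node of the ordered edge, Eq.~(\ref{eq:sep}) shows that at an internal step
\begin{equation}
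V_t\ge c\,n^\alpha Y_t/c_t .
\label{eq:split}
\end{equation}
The probability that this step touches a split pair is at most $(1+2^\alpha)Y_tS_t/c_t\le CV_t$.
At an external step a hub is chosen with probability at least $(\varepsilon/4)^\alpha$.
So, by Eq.~(\ref{eq:sep}), a degree at most $2$ is chosen with probability at most $CV_t$.
Twins are already adjacent, so a pair must be split before it is spent, and a step spends at most two pairs.
The number of spent pairs is thus at most $C(I_{2n}+\log n)$.

Suppose now that $I_{2n}\le c_0n$, with $c_0$ small.
Throughout the third quarter there are at least $sn/3$ unspent pairs.
Each contains a node of degree $1$, which is adjacent to neither hub.
By Eq.~(\ref{eq:ord}), every ordinary step in that quarter touches an unspent pair with probability bounded below.
A pair can be touched only twice before it is spent.
Hence at least $c_1n$ pairs have ceased to be fresh by the end of the quarter, where $c_1$ does not depend on $c_0$.
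For small $c_0$ this gives $Y_t\ge c_1n/2$ throughout the last quarter.
Eqs.~(\ref{eq:ord}) and (\ref{eq:split}) then bound $V_t$ below by a constant at $qn/6$ steps, so $I_{2n}\ge c_2n$.
In either case $I_{2n}\ge\min(c_0,c_2)n$.
\eop

\subsection{Frequent internal edges}

Let $q>2s$, and suppose that for some large $n$
\begin{equation}
I_{2n}\le n^{1/2}(\log n)^{-3-\alpha}.
\label{eq:hyp}
\end{equation}
We derive a contradiction in three stages.
Since $I_n$ is non-decreasing, this will prove (b).

\emph{The core is small.}
Let $\theta_0=1/(4K)$, and say that a node \emph{blocks} at time $t$ if its degree plus one exceeds $\theta_0N_t$.
Increasing $t_0$ if necessary, a node that blocks at a time $t\ge t_0$ in $[T/2,T]$ has degree at least $\theta_0\nu T/8$ at time $T$.
There are at most $16/(\theta_0\nu)$ such nodes.
So fewer than $C\log n$ nodes ever block between $t_0$ and $n$.

Put $L=K+\lceil C\log n\rceil$, and let $\mathcal B$ be the set of nodes with degree above $L$ at time $n$.
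A member of $\mathcal B$ born after $t_0$ was an end at each of the degrees $K+1,\dots,L$.
Its partners were distinct, so one of these ends was $\theta_0$-open.
That end was $(L,\theta_0)$-contested, because half of all nodes have degree at most $K$.
Lemma~\ref{le:cont} and Eq.~(\ref{eq:hyp}) give $|\mathcal B|=o(\sqrt n)$.
As there are no ME/SCs, only $o(n)$ edges lie within $\mathcal B$.

\emph{Most internal edges involve a hub.}
Fix $\theta\le\theta_0$ and put $\varepsilon=\theta^2\nu/4$.
Call an internal edge \emph{small} if both its ends have degree at most $\varepsilon n$.
A small edge that is made between times $\theta n$ and $n$, and does not lie within $\mathcal B$, has a $\theta$-open end of degree at most $L$.
By Lemma~\ref{le:open} and Eq.~(\ref{eq:hyp}), the number of small edges made before time $n$ is therefore at most $\eta n$, where $\eta=(6K+2)\theta$.

\emph{One hub cannot absorb them.}
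By Lemma~\ref{le:two}, at most one node has degree above $\varepsilon n/2$ at time $n$.
Let $t_*$ be the first time at which a degree exceeds $\varepsilon n$, or $n$ if that is earlier.
All internal edges made before $t_*$ are small, so $qt_*\le\eta n+o(n)$.
For $\eta<q$ we have $t_*<n$, and there is a unique hub $h$.

Between $t_*$ and $n$, an external step chooses $h$ with probability at least $(\varepsilon/2)^\alpha$, and every other degree is at most half of $k_h$.
By Eq.~(\ref{eq:sep}) the step misses $h$ with probability at most $CV_t$.
Hence only $o(n)$ of these steps miss $h$.

Every internal edge that is not small joins $h$ to a different node, which was not yet its neighbour.
That node was present at time $t_*$, or is a twin, or was born in an external step that missed $h$.
Counting all internal edges gives
\begin{equation}
qn\le\eta n+2\eta n/q+2sn+o(n).
\end{equation}
Since $q>2s$, this is false when $\theta$ is small enough.

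\subsection{Rare internal edges}

For (c) we adapt the argument that a tree with $\alpha>2$ can be a star \cite{KRL}.
Let $W_t$ be twice the number of pair steps before $t$, minus the number of internal steps.
When $q<2s$ this random walk has positive drift.
So with positive probability $W_t\ge1$ at every internal step, $W_t/t\to2s-q$, and the types have their limiting frequencies.
Condition on such a sequence of types.

Let $h$ be one of the two initial nodes, and let $\mathcal E$ be the event that every external and internal edge contains $h$.
As long as this has been the case, $k_h$ is of order $t$ and all other degrees are at most $2$.
The nodes not adjacent to $h$ are then $W_t$ twins of degree $1$.
The next edge misses $h$ with probability at most
\[
\frac{2^\alpha N_t}{k_h^\alpha}\quad\text{or}\quad\frac{4^\alpha N_t^2}{W_tk_h^\alpha},
\]
for an external or internal step respectively.
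Both are $O(t^{1-\alpha})$, which is summable for $\alpha>2$, and no step misses $h$ with certainty.
So $\mathcal E$ has positive probability for every $\alpha>2$.

Given $\mathcal E$ and the types, each internal edge picks uniformly among the available twins, whatever the exponent.
The laws for two exponents above $2$ therefore share a non-zero component, and are not mutually singular.
As we saw in the proof of Theorem~\ref{th:err}(iii), no estimator can then be consistent at both.
This completes the proof of Theorem~\ref{th:main}.

\section{Accelerating Networks}
\label{sec:acc}

In the IS network of Ref.~\cite{MD} the number of edges grows as $N^{1.56}$.
We therefore now take any fixed sequence of types for which
\begin{equation}
N_t\sim\rho\,t^{1/\gamma},\qquad\rho>0,\quad1<\gamma<2,
\end{equation}
and we assume $0<\alpha<1$.
All but $O(N_t)=o(t)$ of the first $t$ steps are internal, and the network is complete only finitely often.
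Let $\ah_n^0$ be the estimate that ignores the exclusion of ME/SCs, i.e.\ that replaces $c_t(\beta)$ by $\frac12(\sum_vk_v^\beta)^2$ at internal steps.

Put $a=1/(1-\alpha)$ and $b=a/(\gamma-1)$, and let $\psi_1$ be the trigamma function.
Define
\begin{equation}
J=2a^2[\psi_1(a)-\psi_1(a+b)].
\label{eq:J}
\end{equation}
Let $Y$ and $U$ be variables on $(0,1)$ with densities proportional to $y^{b-1}(1-y)^{a-1}$ and $u^{a+b-1}$.
With $B$ the beta function, define $m=bB(a,b)$ and
\begin{align}
g_0(u)&=\E(1-uY)^{a-1},\nonumber\\
g_1(u)&=a\,\E\big[(1-uY)^{a-1}\log(1-uY)\big]\nonumber\\
&\quad-a\,g_0(u)\,\E\log(1-Y),\nonumber\\
\Lambda&=\frac{2\gamma\,\E[g_0(U)g_1(U)]}{(\gamma-1)m^2J}.
\end{align}

\begin{theorem}
\label{th:acc}
(a) $I_n/n\to J$, and $\sqrt{nJ}\,(\ah_n-\alpha)$ converges in law to a standard Gaussian.
No regular estimator has a smaller asymptotic variance.

(b) $\Lambda>0$, and
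\begin{equation}
\ah_n^0-\ah_n=-[\Lambda+o_P(1)]\frac{n}{N_n^2}+o_P(n^{-1/2}).
\label{eq:bias}
\end{equation}
\end{theorem}

Since $n/N_n^2$ is of order $n^{1-2/\gamma}$, ignoring the exclusion is asymptotically harmless for $\gamma<4/3$.
For $\gamma>4/3$ the estimate $\ah_n^0$ is still consistent, but it lies a diverging number of standard errors below $\alpha$.

The proof follows the degrees on the scale
\[
F(k)=\sum_{j<k}j^{-\alpha}=ak^{1/a}+O(1),
\]
a device used for sublinear attachment in Ref.~\cite{DeM}.
When $v$ gains an edge, $F(k_v)$ rises by $1/w_v\le1$, so Eq.~(\ref{eq:conc}) applies to these increments.
Write $\bar k_t=t/N_t$ and $\varrho_t=t/N_t^2$.

\subsection{The largest degree}

We first show that the largest degree $D_t$ is $O(\bar k_t)$, whatever happened in the early stages.
Consider the steps in $[T/2,T)$, with $T$ a power of two, and let $N=N_{T/2}$.
Call a node \emph{large} while its degree plus one exceeds $N/2$.
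Only $O(\bar k_T)$ nodes are ever large in this window.

Let $\sigma$ be the sum of $w_h/c_t$ over the internal steps $t$ and the nodes $h$ that are not large.
Let $\sigma_v\le\sigma$ be the part of this sum in which $v$ exists and is neither $h$ nor a neighbour of $h$.
By Eq.~(\ref{eq:conc}), internal edges to partners that are not large raise $F(k_v)$ by between $\sigma_v/2$ and $3\sigma_v/2$, up to $O(\log T)$.

Each term of $\sigma$ is omitted for at most half of the $N$ nodes present at time $T/2$.
So the mean of $\sigma_v$ over these nodes is at least $\sigma/2$, and at least a third of them have $\sigma_v\ge\sigma/4$.
One of those has degree at most $6T/N$ at time $T$.
It follows that $\sigma=O(\bar k_T^{1/a})$.

For any node, large partners supply $O(\bar k_T)$ edges, because no edge is repeated.
These raise $F$ by at most $F(O(\bar k_T))=O(\bar k_T^{1/a})$.
External edges raise it by $O(\log T)$, since their conditional means sum to at most $N_T/N=O(1)$.
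Thus each $F(k_v)$ rises by $O(\bar k_T^{1/a})$ in the window.
Summing this geometric series over the windows gives $D_t=O(\bar k_t)$.

\subsection{The degree profile}

Since $S_t\ge D_t^{\alpha-1}\sum_vk_v$, any node and its neighbours carry a fraction at most $(D_t+1)D_t/\sum_vk_v=O(\varrho_t)$ of the total weight.
At an internal step, therefore, $c_t=\frac12S_t^2[1-O(\varrho_t)]$, and $v$ gains an edge with probability $(2w_v/S_t)[1+O(\varrho_t)]$.

Define a clock $\tau_t=\sum_{r<t}2/S_r$, and let $t_v$ be the step at which $v$ was born, with $t_v=1$ for the initial nodes.
Each step that is not internal increases $N_r$, and $S_r\ge N_r$, so such steps contribute only $O(\log t)$ to the clock.
Eq.~(\ref{eq:conc}) with $\epsilon=1/\log t$ now gives, uniformly in $v$,
\[
F(k_v)=\tau_t-\tau_{t_v}+o(\tau_t)+O(\log^2t).
\]
Applying this to an initial node, and to a node of at least average degree, shows that $\tau_t$ is of order $\bar k_t^{1/a}$.
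Equivalently, $N_t$ is of order $\tau_t^b$.
The logarithmic error is then negligible, and with $y_v=\tau_{t_v}/\tau_t$ we have, uniformly in $v$,
\begin{equation}
k_v=(\tau_t/a)^a\,[(1-y_v)^a+o(1)].
\label{eq:prof}
\end{equation}

It remains to find the distribution of the $y_v$.
Let $\mathcal N(x)$ be the number of nodes with $\tau_{t_v}<x$, and let $R(x)=\mathcal N(x)/x^b$.
For large $x$, $R$ is bounded away from zero and infinity.
Summing Eq.~(\ref{eq:prof}) over the nodes gives
\[
2(N_t/\rho)^\gamma\sim2t\sim a^{1-a}\int_0^{\tau_t}(\tau_t-x)^{a-1}\mathcal N(x)\,dx .
\]
Since $b\gamma=a+b$ and $\tau_{t+1}/\tau_t\to1$, this says that
\[
R(x)^\gamma\sim C\int_0^1(1-y)^{a-1}y^bR(xy)\,dy
\]
for a constant $C$.
The range $y<x_0/x$ contributes $o(1)$ for any fixed $x_0$.
With $C'=CB(a,b+1)$, the upper and lower limits of $R$ therefore satisfy $R_+^\gamma\le C'R_+$ and $R_-^\gamma\ge C'R_-$.
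As $\gamma>1$, they are equal.

Hence the empirical law of the $y_v$ converges to the density $by^{b-1}$, and $t$ is asymptotically proportional to $\tau_t^{a+b}$.
Because $a\alpha=a-1$, we also have $S_t\sim mN_t(\tau_t/a)^{a-1}$.
For a node drawn with weights $w_v$, the law of $y_v$ converges to that of $Y$.

\subsection{The statistical error}

The functions $z^\alpha\log z$ and $z^\alpha\log^2z$ are continuous at zero.
So Eq.~(\ref{eq:prof}) shows that the weighted variance of $\log k_v$ tends to
\[
a^2\,\mathrm{Var}\log(1-Y)=a^2[\psi_1(a)-\psi_1(a+b)].
\]
The two ends of an internal edge are within $O(\varrho_t)$, in total variation, of two independent weighted draws.
As $\varrho_t\log^2t\to0$, we obtain $V_t\to J$ along the internal steps.
The other steps contribute $O(N_n\log^2n)=o(n)$, so $I_n/n\to J$.

The score $\ell_n'(\alpha)=\sum_t(X_t-\mu_t)$ is a martingale with increments of at most $2\log n$ and conditional variance $I_n$.
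By the martingale central limit theorem \cite{HH}, $\ell_n'(\alpha)/\sqrt{nJ}$ converges to a standard Gaussian.
Eq.~(\ref{eq:curv}) gives $-\ell_n''(\beta)\sim nJ$ whenever $\beta-\alpha=o(1/\log n)$.
By concavity,
\begin{equation}
\ah_n-\alpha=\ell_n'(\alpha)/(nJ)+o_P(n^{-1/2}).
\label{eq:lin}
\end{equation}
The same facts give
\[
\ell_n(\alpha+z/\sqrt n)-\ell_n(\alpha)=z\ell_n'(\alpha)/\sqrt n-Jz^2/2+o(1).
\]
This is local asymptotic normality, so the convolution theorem \cite{vdV} shows that $1/J$ is the least limiting variance for a regular estimator.
This proves (a).

\subsection{Ignoring the exclusion}

Let $x_v=\log k_v$, and let $\bar x_t$ be its weighted mean.
Ignoring the exclusion replaces $\mu_t$ by $2\bar x_t$ in the score at internal steps.
The sum of $w_iw_j(x_i+x_j-2\bar x_t)$ over all ordered pairs of nodes is zero.
Removing the existing edges and the self-connections gives
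\begin{align}
c_t(2\bar x_t-\mu_t)={}&\sum_{\text{edges }ij}w_iw_j(x_i+x_j-2\bar x_t)\nonumber\\
&+\sum_iw_i^2(x_i-\bar x_t).
\label{eq:ident}
\end{align}
After division by $c_t$, the last sum is $O(N_t^{-1}\log t)=o(\varrho_t)$.

Consider the internal edge made at step $r$.
Given the past, the values of $y$ for its ends at that time tend in law to independent copies $Y,Y'$.
By time $t$ both values have been multiplied by $\tau_r/\tau_t$.
For $r$ uniform in $[1,t]$ this factor tends in law to $U$.
Apply the martingale law of large numbers to continuous functions of the two values, on each interval of $r/t$.
It shows that the empirical law of $(y_i,y_j)$ over the edges converges to that of $(UY,UY')$, with $U$, $Y$ and $Y'$ independent.

By Eq.~(\ref{eq:prof}), the first sum in Eq.~(\ref{eq:ident}) is therefore
\[
t\,(\tau_t/a)^{2a-2}\big\{2\E[g_0(U)g_1(U)]+o(1)\big\}.
\]
Dividing by $c_t\sim S_t^2/2$ gives
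\begin{equation}
2\bar x_t-\mu_t=\big\{4\E[g_0(U)g_1(U)]/m^2+o(1)\big\}\varrho_t .
\end{equation}
Now $\sum_{t\le n}\varrho_t\sim\gamma n\varrho_n/[2(\gamma-1)]$.
So the score that defines $\ah_n^0$, evaluated at $\alpha$, is
\[
\ell_n'(\alpha)-[\Lambda+o(1)]\,nJ\varrho_n .
\]
The corresponding log-likelihood is concave, and at internal steps its curvature is twice the weighted variance of $x_v$.
As before, its total curvature is asymptotic to $nJ$ within $o(1/\log n)$ of $\alpha$.
Since $\varrho_n\log n\to0$, its maximiser lies in that range with probability tending to one.
Comparison with Eq.~(\ref{eq:lin}) gives Eq.~(\ref{eq:bias}).

Finally, $\log(1-uY)>\log(1-Y)$ for $u<1$, so
\[
g_1(u)>a\,\mathrm{Cov}\big[(1-uY)^{a-1},\log(1-Y)\big]\ge0,
\]
because both arguments decrease with $Y$.
Hence $\Lambda>0$, and Theorem~\ref{th:acc} is proved.

For the values $\gamma=1.56$ and $\alpha=0.63$ reported for the internal edges of the IS network \cite{MD}, Eq.~(\ref{eq:J}) gives $J\approx4.45$.
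This $\gamma$ exceeds $4/3$, so for a network growing at that rate the exclusion must be included in the analysis.
We do not claim that the IS network obeys the present model; in particular, its fitted internal and external exponents differ.

\section{Conclusion}

With its binned fit replaced by Eq.~(\ref{eq:iter}), the self-consistent method converges to the maximum-likelihood exponent.
It has error bars that are valid at every network size, and it is consistent on any open range of exponents where some method is.

For the model networks of Massen and Doye, we have found where that range is the whole real line.
A single hub can absorb all the external edges, but only two internal edges for each new pair of nodes.
Below this capacity, a strongly superlinear network can stop revealing its exponent.
Above it, the ban on multiple edges forces the surplus onto other nodes, and every exponent becomes measurable at a polynomial rate.
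For accelerating sublinear networks we have obtained the optimal error, and have proved a quantitative form of the downward bias seen numerically in Ref.~\cite{MD}.

Some questions remain open.
We have not treated the boundary $q=2s$, the single exponent $\alpha=2$ when $q<2s$, or accelerating growth outside $0<\alpha<1$.
Theorems~\ref{th:main} and \ref{th:acc} assume one exponent for both kinds of edge.
Lastly, we do not claim that the rate $n^{-1/4}$ in Theorem~\ref{th:main}(b) is optimal.
The loss arises only in bounding the dense core, and a better understanding of that core might bring the rate close to $n^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{KRL} P. L. Krapivsky, S. Redner and F. Leyvraz, Phys. Rev. Lett. \textbf{85}, 4629 (2000).
\bibitem{OS} R. Oliveira and J. Spencer, Internet Math. \textbf{2}, 121 (2005).
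\bibitem{Newman} M. E. J. Newman, Phys. Rev. E \textbf{64}, 025102 (2001).
\bibitem{Jeong} H. Jeong, Z. N\'eda and A.-L. Barab\'asi, Europhys. Lett. \textbf{61}, 567 (2003).
\bibitem{MD} C. P. Massen and J. P. K. Doye, arXiv:cond-mat/0512117.
\bibitem{PAFit} T. Pham, P. Sheridan and H. Shimodaira, PLoS ONE \textbf{10}, e0137796 (2015); arXiv:1704.06017.
\bibitem{OBU} J. Overgoor, A. R. Benson and J. Ugander, arXiv:1811.05008.
\bibitem{GV17} F. Gao and A. van der Vaart, arXiv:1603.02625.
\bibitem{Wan} P. Wan, T. Wang, R. A. Davis and S. I. Resnick, Electron. J. Statist. \textbf{11}, 3738 (2017).
\bibitem{Gao17} F. Gao, A. van der Vaart, R. Castro and R. van der Hofstad, arXiv:1706.07607.
\bibitem{GV21} F. Gao and A. van der Vaart, arXiv:2111.00832.
\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes, Phys. Rev. E \textbf{63}, 025101 (2001).
\bibitem{ARS} C. Alves, R. Ribeiro and R. Sanchis, J. Theor. Probab. \textbf{34}, 438 (2021).
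\bibitem{JW} S. Janson and L. Warnke, Ann. Appl. Probab. \textbf{31}, 1523 (2021).
\bibitem{Bach} F. Bach, Electron. J. Statist. \textbf{4}, 384 (2010).
\bibitem{Howard} S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon, Ann. Statist. \textbf{49}, 1055 (2021).
\bibitem{DeM} S. Dereich and P. M\"orters, Electron. J. Probab. \textbf{14}, 1222 (2009).
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application} (Academic Press, 1980), Corollary 3.1.
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics} (Cambridge University Press, 1998), Chapters 7--9.
\end{thebibliography}

\end{document}
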